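# A driven tracer with overtaking: the zero-speed phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tracer that is driven through a one-dimensional symmetric exclusion process and can overtake its particles. When hopping and overtaking are biased in opposite directions, we prove that its speed vanishes on a whole interval of densities, as predicted by Miron, Mukamel and Posch. In this interval, with positive probability, the position divided by $\sqrt t$ converges to an explicit constant. Outside the closure of the interval the tracer is superdiffusive.

## 1 Introduction and main results

A particle pulled through a one-dimensional symmetric exclusion process advances only like $\sqrt t$ if it cannot pass the other particles [9]. One might expect any possibility of overtaking to restore linear motion. Miron, Mukamel and Posch [12] introduced a model in which, according to mean-field theory and simulations, the speed nevertheless vanishes on an interval of densities. Miron and Mukamel [11] predicted that the displacement in this *extended phase* is again of order $\sqrt t$. Here we prove that the phase exists. Section 1.1 discusses related work.

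In the model of [12] the tracer occupies a site, hops to empty neighbours, and exchanges places with occupied ones. Deleting its site gives the following equivalent description. The state is a pair $(X,\eta)\in\mathbb Z\times\{0,1\}^{\mathbb Z}$, with the tracer on the edge $\{X,X+1\}$. Given $p_0,p_1,q_0,q_1>0$, the transitions are:

- for each $x\ne X$, the values $\eta(x)$ and $\eta(x+1)$ are exchanged at rate $1$;
- $X$ jumps to $X+1$ at rate $p_{\eta(X+1)}$, and to $X-1$ at rate $q_{\eta(X)}$.

We always take $X_0=0$. We write $\mathbb P_\eta$ for the law started from $\eta$, and $\mathbb P^\rho$ when $\eta$ is i.i.d. Bernoulli($\rho$).

Put $\sigma_i=q_i/p_i$. We assume that the two biases are opposite. Up to a reflection, this means $\sigma_0<1<\sigma_1$. Define
$$a=\frac{1-\sigma_0}{\sigma_1-\sigma_0},\qquad b=\sigma_1a .$$
Then $0<a<b<1$, and
$$p_1b=q_1a,\qquad p_0(1-b)=q_0(1-a).\tag{1.1}$$

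Our main result holds for all such rates.

**Theorem 1.1.** *If $a<\rho<b$, then $X_t/t\to0$, $\mathbb P^\rho$-almost surely.*

The reason is that the tracer can build an obstacle which it never overcomes. To describe this, let $m(\alpha)$ be the mean of the probability density on $(0,\infty)$ proportional to $e^{-r^2/4-\alpha r}$. It decreases strictly from $\infty$ to $0$. Hence for $\rho\in(a,b)$ there is a unique $k$ with
$$(b-\rho)\,m(k)=(\rho-a)\,m(-k),\tag{1.2}$$
and $k$ has the sign of $a+b-2\rho$. For $K\ge1$, call $\eta$ *$K$-flat* if the sums
$$D_+(r)=\sum_{y=1}^r(\eta(y)-\rho),\qquad D_-(r)=\sum_{y=1-r}^0(\eta(y)-\rho)$$
satisfy $|D_\pm(r)|\le Kr^{4/5}$ for all $r\ge1$.

**Theorem 1.2.** *Let $a<\rho<b$. For every $K$ there is $c(K)>0$ such that*
$$\mathbb P_\eta\Big(\lim_{t\to\infty}X_t/\sqrt t=2k\Big)\ge c(K)\qquad\text{for every $K$-flat }\eta .$$
*In particular, this event has positive probability under $\mathbb P^\rho$.*

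The endpoints $a$ and $b$ are sharp for diffusive behaviour.

**Theorem 1.3.** *If $\rho\in(0,1)\setminus[a,b]$, then $t^{-1/2}\sup_{s\le t}|X_s|\to\infty$, $\mathbb P^\rho$-almost surely.*

We add four comments.

**1.** Let $\sigma$ equal $\sigma_1$ with probability $\rho$ and $\sigma_0$ otherwise. Then $\rho\in(a,b)$ if and only if $E\sigma>1$ and $E\sigma^{-1}>1$. This is the interior of Solomon's zero-speed regime [14] for a frozen environment. That regime therefore survives, however fast the particles move.

**2.** The tracer affects the environment only by blocking one edge. By contrast, the passive walker on the exclusion process studied in [3] has zero speed at no more than one density.

**3.** The strategy resembles in outline that of Blondel, Hilário, dos Santos, Sidoravicius and Teixeira [1]. They free a walker from slowly moving particles by paying a price exponential in the number of particles, repeating the attempt many times, and propagating the estimate through the scales. We use three loosely analogous steps to trap the tracer. The main new ingredient is a smaller price: after a short wait, one pays only for the deviation of the coarse-grained density from equilibrium (Section 4.1).

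**4.** Part of the predicted picture remains open. We do not prove that the speed is nonzero outside $[a,b]$, nor that the event in Theorem 1.2 has probability one. We do not treat $\rho\in\{a,b\}$.

Section 2 gives the construction and three basic estimates. Section 3 reduces Theorem 1.2 to one renormalization step, which is proved in Section 4. Theorems 1.1 and 1.3 are proved in Sections 5 and 6.

### 1.1 Connections to the literature

Lattice models with overtaking were proposed as descriptions of narrow channels [2]. The analysis in [11, 12] is on a ring and is not rigorous, and we know of no earlier proof of a zero-speed phase with overtaking. Without overtaking, the $\sqrt t$ law is due to Landim, Olla and Volchan [9]. They conjectured linear motion once particles can pass one another; see [15]. Their conjecture concerns tracers that jump only to empty sites, and we do not address it.

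For passive walkers in conservative environments, see [1, 3, 6]. A transition out of $\sqrt t$ growth also occurs in one-dimensional multi-particle diffusion-limited aggregation [4, 7, 13], which is likewise governed by a Stefan problem. Our Dirichlet form estimates follow standard methods for hydrodynamic limits [8].

## 2 Construction

Put rate-one Poisson clocks on the edges. A ring exchanges the two occupation variables unless the tracer sits on that edge. The tracer's jumps are obtained by thinning an independent Poisson process. Following all the edge rings from a given site defines a *line*, which is a random walk $S$ with generator $\Delta$, the discrete Laplacian. We write $\pi_t$ and $P_t$ for its kernel and semigroup, and $\nabla f(x)=f(x+1)-f(x)$.

Constants may depend on the rates and on $\rho$. Given a large parameter $N$, a quantity is *negligible* if it is $O(N^{-A})$ for every $A$. We write *w.h.p.* for "outside an event of negligible probability".

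Let $\xi_t(y)=\eta_t(X_t+y)$. Set $u_*(y)=a$ for $y\le0$ and $u_*(y)=b$ for $y\ge1$. Let $\nu_*$ be the product measure with means $u_*$, and $\mathbb P^*$ the law started from it.

An event is *$(R,t)$-local* if it is determined by the tracer and the occupation variables in $[-R,R]$, observed until time $t$ or until $|X|$ reaches $R$.

**Lemma 2.1.** *Let $A$ be $(R,t)$-local, let $R'\ge 2R\vee\sqrt t$, and put $\mathsf e=C(1+t)e^{-c\min(R',R'^2/t)}$. If $\eta=\eta'$ on $[-R',R']$, then $|\mathbb P_\eta(A)-\mathbb P_{\eta'}(A)|\le\mathsf e$. Moreover, for every $\eta$,*
$$\mathbb P_\eta(A)\le e^{CR'}\,\mathbb P^*(A)+\mathsf e.\tag{2.1}$$

*Proof.* Use the same clocks for both processes. The observations agree unless a line starting outside $[-R',R']$ enters $[-R,R]$ by time $t$, and this has probability at most $\mathsf e$. For (2.1), note that every pattern on $[-R',R']$ has $\nu_*$-probability at least $e^{-CR'}$. ∎

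Next, put $J_t=\xi_t(1)-\xi_t(0)\in[-1,1]$.

**Lemma 2.2.** *For any initial state and any summable $f$,*
$$\langle f,\eta_t\rangle=\langle P_tf,\eta_0\rangle+\int_0^tJ_r\,\nabla P_{t-r}f(X_r)\,dr+Z_t(f),\tag{2.2}$$
*where the noise satisfies $\mathbb P(|Z_t(f)|>A\|f\|_2)\le Ce^{-cA}$. If $f_x$ is the uniform probability vector on an interval of $n\le N^2$ sites containing $x$, translated with $x$, then w.h.p.*
$$\sup_{t\le N^2,\,|x|\le N^2}|Z_t(f_x)|\le n^{-1/2}\log^3N.\tag{2.3}$$

*Proof.* The generator maps $\langle f,\eta\rangle$ to $\langle\Delta f,\eta\rangle+J\,\nabla f(X)$. Hence $Z_t(f)$ is the terminal value of a martingale. Its jumps are at most $2\|f\|_2$, and its predictable variation is at most $\int_0^\infty\|\nabla P_rf\|_2^2\,dr=\|f\|_2^2/2$. Freedman's inequality [5] gives the tail bound.

A union bound gives (2.3) at integer times. For $t\in[j,j+1]$, $Z_t(f_x)$ is an average of the variables $Z_j(f_{x'})$, plus the noise accumulated on $[j,t]$. By (2.2), the latter is at most $C/n$ times one plus the number of rings at the two ends of the interval. ∎

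We call the integral in (2.2) the *source term*.

By (1.1), $\nu_*$ is reversible for $(\xi_t)$. For $y\ne0$ let $T_y$ exchange the sites $y$ and $y+1$, and let $T_0\xi=\xi(\cdot+1)$. Put $d_y=\|g\circ T_y-g\|$, with norms taken in $L^2(\nu_*)$. The Dirichlet form $\mathcal D(g)$ is comparable to $\sum_yd_y^2$. We use the Feynman–Kac bound [8, Appendix 1]: for bounded $V$,
$$\mathbb E^*\exp\int_0^tV(\xi_s)\,ds\le\exp\Big(t\sup_{\|g\|=1}\{\nu_*(Vg^2)-\mathcal D(g)\}\Big).\tag{2.4}$$
Letting $V\to-\infty$ off a set bounds the probability of staying in that set.

**Lemma 2.3.** *Let $F$ be the average of $\xi-u_*$ over an interval of $n$ sites contained in $[1,r]$ or in $(-r,0]$. If $\|g\|=1$, then*
$$\nu_*(F^2g^2)\le C\Big(\sum_{|y|\le r}d_y\Big)^2+\frac Cn,\qquad\big|\nu_*\big((J-b+a)g^2\big)\big|\le Cd_0 .$$

*Proof.* Let $v_i=p_i\mathbf 1_{\{\xi(1)=i\}}-q_i\mathbf 1_{\{\xi(0)=i\}}$. By (1.1) and $\sigma_0\neq\sigma_1$, both $\xi(1)-b$ and $\xi(0)-a$ are linear combinations of $v_0$ and $v_1$. Reversibility gives, for integrable $\Phi$,
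$$\nu_*(v_i\Phi)=\nu_*\big(p_i\mathbf 1_{\{\xi(1)=i\}}(\Phi-\Phi\circ T_0)\big).$$
Taking $\Phi=g^2$ proves the second claim. Similarly, for $y\ne0$,
$$|\nu_*((\xi(y+1)-\xi(y))\Phi)|\le\nu_*|\Phi-\Phi\circ T_y|.$$

Now $F$ equals $\xi(1)-b$ or $\xi(0)-a$, plus a combination of these gradients with coefficients in $[-1,1]$. Take $\Phi=Fg^2$. The quantity $\gamma_y=\sup|F-F\circ T_y|$ is at most $1/n$, and it vanishes for all but three values of $y$. By Cauchy–Schwarz,
$$\nu_*|\Phi-\Phi\circ T_y|\le Cd_y(\|Fg\|+1/n)+C\gamma_y.$$
Summing gives $\|Fg\|^2\le C(\|Fg\|+1/n)\sum_{|y|\le r}d_y+C/n$, and the first claim follows. ∎

## 3 Renormalization: proof of Theorem 1.2

In Sections 3–5 we fix $\rho\in(a,b)$. We first construct the density profile around a trapped tracer, and a barrier that expresses its stability.

For $\alpha\in\mathbb R$ let $\mathcal L_\alpha f=f''+(z/2+\alpha)f'$, and put
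$$\psi_\alpha(z)=G(\alpha)\int_0^ze^{-r^2/4-\alpha r}\,dr,$$
where $G(\alpha)$ is chosen so that $\psi_\alpha(\infty)=1$. Then $\mathcal L_\alpha\psi_\alpha=0$. Integration by parts gives $G(\alpha)=\alpha+m(\alpha)/2$, so $G'<1$. For $z>0$ set
$$U(z)=b-(b-\rho)\psi_k(z),\qquad U(-z)=a+(\rho-a)\psi_{-k}(z),$$
and let $U(0)=a$. Equation (1.2) is equivalent to the mass balance
$$U'(0-)-U'(0+)=(b-a)k.\tag{3.1}$$

**Lemma 3.1.** *There are $\mu>0$, $\kappa\in(0,10^{-3})$ and smooth functions $\chi_\pm$, nonnegative on $[0,\infty)$, with $\chi_\pm(0)=0$, such that*
$$\chi_+'(0)+\chi_-'(0)<b-a,\tag{3.2}$$
$$\mathcal L_{\pm k}\chi_\pm(z)+\tfrac\kappa2\chi_\pm(z)+|U'(\pm z)|\le-\frac{\mu}{2(1+z)}\qquad(z>0).\tag{3.3}$$
*The functions $\chi_\pm$ and their derivatives grow at most polynomially on $[-1,\infty)$.*

*Proof.* The function $\dot\psi_\alpha=\partial_\alpha\psi_\alpha$ solves $\mathcal L_\alpha\dot\psi_\alpha=-\psi_\alpha'$. It vanishes at $0$ and $\infty$, and $\dot\psi_\alpha'(0)=G'(\alpha)<1$.

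Let $\varphi_\alpha$ solve $\mathcal L_\alpha\varphi_\alpha=-(1+z^2)^{-1/2}$ with $\varphi_\alpha(0)=\varphi_\alpha(\infty)=0$. Variation of constants shows that it exists, with $\varphi_\alpha'=O(z^{-2})$ and hence $\varphi_\alpha=O(1/z)$. Both functions are nonnegative on $[0,\infty)$ by the maximum principle. Put
$$\chi_+=(b-\rho)\dot\psi_k+\mu\varphi_k,\qquad\chi_-=(\rho-a)\dot\psi_{-k}+\mu\varphi_{-k}.$$
For small $\mu$, (3.2) holds. Then choose $\kappa$ so that $\kappa\chi_\pm\le\mu/(1+z)$, which gives (3.3). The growth bounds follow from the differential equations. ∎

Write $\chi(\pm z)=\chi_\pm(z)$ for $z\ge0$. To a large real number $N$ we attach the scales
$$\delta=N^{-1/100},\qquad W=\delta N,\qquad w=\delta W\log^3N,\qquad w_1=\delta^{1/4}W,$$
$$\varepsilon=N^{-\kappa},\qquad\omega=\delta^{9/8},\qquad\Theta(y)=\omega\big(2-e^{-|y|/(W\log^2N)}\big).$$
Let $\ell$ be the largest power of $3$ not exceeding $N^{1/5}$. In Sections 3 and 4, $\lesssim$ and $\tilde O$ hide constants and powers of $\log N$.

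For a configuration, let $u(y)$ be its average over the $\ell$ sites centred at $y$, and put
$$V_r=\sum_{|y|\le r}(u(y)-u_*(y))^2.$$
The configuration is *$N$-good* if

- **(G1)** $|u(y)-U(y/N)|\le\varepsilon\chi(y/N)+\Theta(y)$ for $w_1\le|y|\le2N\log N$;
- **(G2)** $V_{w_1}\le\delta^2W$.

The next proposition is the renormalization step. It is proved in Section 4.

**Proposition 3.2.** *Start from an $N$-good configuration. There is a stopping time $s\in[W^2/2,W^2]$ such that, with $N'=\sqrt{N^2+s}$, the following hold w.h.p., uniformly in the initial configuration:*

1. *$\sup_{t\le s}|X_t|\le2w$ and $|X_s-ks/N|\le\varepsilon s/N$;*
2. *$\xi_s$ is $N'$-good, except possibly for (G1) at $|y|>N'\log N'$.*

*Proof of Theorem 1.2.* Let $N_0$ be a large integer depending on $K$.

*Triggering.* Call a configuration a *seed* if

- for $r\le N_0^2$, each $D_\pm(r)$ is within $1$ of the corresponding sum of $U(y/N_0)-\rho$;
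- $|D_\pm(r)|\le2K(r\vee2N_0^2)^{4/5}$ for all $r$.

A $K$-flat configuration can be turned into a seed by permuting the first $2N_0^2$ sites on each side of the tracer. Indeed, prescribe $D_\pm$ on $[0,N_0^2]$, interpolate linearly to its old value at $2N_0^2$, and round. The interpolation has slope $o(1)$, so it is admissible.

With probability at least $c(N_0)>0$, during $[0,1]$ the tracer stays put, the two edges bounding this window do not ring, and the rings inside realize the permutation. Independently, with probability at least $1/2$, each outside edge at distance $r$ rings at most $r^{4/5}$ times. The configuration at time $1$ is then a seed. So it suffices to start from a seed.

*Iteration.* A seed is $N_0$-good. Indeed, $|u(y)-U(y/N_0)|\le C(1/\ell+\ell/N_0)$ for $\ell<|y|\le2N_0\log N_0$, and $V_{w_1}\le C(w_1^3/N_0^2+w_1/\ell^2+\ell)$.

Apply Proposition 3.2 repeatedly, using the strong Markov property. At time $t$ the scale is $N=N(t)=\sqrt{N_0^2+t}$. As long as all steps succeed, part 1 gives
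$$|X_t-2k(N(t)-N_0)|\le CN(t)^{1-\kappa}.\tag{3.4}$$

To continue the iteration we need (G1) for $N\log N\le|y|\le2N\log N$. There $U(y/N)-\rho$ is negligible. By (3.4), it suffices to show that the box averages of $\eta_t$ are within $\omega/2$ of $\rho$ for $\frac12N\log N\le|x|\le3N\log N$.

Apply (2.2) from time $0$. The source term is negligible by (3.4), and the noise is w.h.p. $\tilde O(N^{-1/10})$ by (2.3). For the initial term there are two cases.

- If $4N\log N\le N_0^2$, the heat kernel sees, up to a negligible error, only a region where the seed has box averages $\rho+O(1/\ell)$.
- Otherwise $t\ge N^2/2$. Summation by parts and the bound on $D_\pm$ then give $|P_t\eta_0(x)-\rho|\lesssim KN^{-1/5}$.

In both cases the total error is much smaller than $\omega$.

There are polynomially many steps in each dyadic range of $N$, and each fails with negligible probability. Hence, for $N_0$ large, all steps succeed with probability at least $1/2$. On this event (3.4) gives $X_t/\sqrt t\to2k$.

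Finally, an i.i.d. configuration is almost surely $K$-flat for some $K$. This proves the last assertion. ∎

## 4 One step: proof of Proposition 3.2

Put $E=\delta^2W\log^4N$. The only probabilistic inputs are (2.3) and the following estimate, proved in Section 4.1.

**Proposition 4.1.** *From any $N$-good configuration, w.h.p.,*
$$\sup_{t\le W^2}|X_t|\le2w,\qquad\int_0^{W^2}V_r(\xi_t)\,dt\le Cr^2E\quad\text{for }r\in\{8w,2w_1\}.$$

*Proof of Proposition 3.2.* Let $u_t(x)$ be the box averages of $\eta_t$, in the fixed frame. By Lemma 2.2, $u_t=\tilde u_t+Z_t$, where w.h.p. $|Z_t|\lesssim N^{-1/10}$ on the relevant range. Here $\tilde u_0=u_0$, and $\tilde u$ solves the discrete heat equation with a source of total mass zero supported within distance $\ell$ of $X_t$. We work on the event where this noise bound and Proposition 4.1 hold. The rest of the argument is deterministic.

Let $s$ be the first time after $W^2/2$ at which $V_{2w_1}(\xi_s)\le\delta^2W/2$, capped at $W^2$. The time average of $V_{2w_1}$ is at most $C\delta^{1/2}E$, so such a time occurs before $W^2$. This gives (G2) at scale $N'$. If $\ell$ triples between $N$ and $N'$, use convexity, at a cost $O(\ell)$.

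By the bound on $V_{8w}$, some integer $x_0\in[3w,4w]$ satisfies
$$\int_0^{W^2}\big[(u_t(x_0)-b)^2+(u_t(-x_0)-a)^2\big]\,dt\le CwE\lesssim\delta^3W^2.\tag{4.1}$$
The source stays strictly inside $I=[-x_0,x_0]$. Let $\zeta$ be the hitting time of $I$ by $S$.

*Step 1: the displacement.* Put $f_t(x)=P_x(\zeta\le s-t)$ and $\gamma(t)=P_{x_0+1}(\zeta>t)\le C(1+t)^{-1/2}$. Summing the heat equation against $1$ and against $x-x_0$ gives
$$\sum_{x>x_0}f_0(x)=\int_0^s\gamma(t)\,dt\le CW,\qquad\sum_{x>x_0}(x-x_0)f_0(x)=s.\tag{4.2}$$
Since $f_t=1$ on $I$, the source does not contribute to the derivative of $\langle f_t,\tilde u_t\rangle$. That derivative equals $-\gamma(s-t)(\tilde u_t(x_0)+\tilde u_t(-x_0))$. Therefore
$$\sum_I(\tilde u_s-u_0)=\sum_{x\notin I}f_0\,(u_0-u_*)-\int_0^s\gamma(s-t)\big[\tilde u_t(x_0)-b+\tilde u_t(-x_0)-a\big]\,dt.$$

We estimate the three terms.

- By (G2) at time $0$, the choice of $s$, and Cauchy–Schwarz, the left side is $-(b-a)X_s+\tilde O(\delta^{3/2}W)$.
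- By (4.1) and Cauchy–Schwarz, the integral is $\tilde O(\delta^{3/2}W)$.
- In the sum on the right, the sites $|x|\le w_1$ contribute $O(\delta^{9/8}W)$, by (G2). On the other sites use (G1), expand $U$ and $\chi$ to first order at $0$, and apply (4.2).

With (3.1), this yields
$$(b-a)\Big|X_s-\frac{ks}N\Big|\le\big(\chi_+'(0)+\chi_-'(0)\big)\frac{\varepsilon s}N+\tilde O(\delta^{9/8}W).$$
Since $s/N\ge\delta W/2$ and $\delta^{1/8}/\varepsilon$ is a negative power of $N$, part 1 follows from (3.2).

*Step 2: the profile.* We prove the upper bound in (G1) on the right of the tracer. The other three bounds are obtained in the same way.

Let $w_1/2\le y\le\frac32N\log N$ and $x=X_s+y$. Then
$$\tilde u_s(x)-b=E_x[u_0(S_s)-b;\ \zeta>s]+E_x[\tilde u_{s-\zeta}(x_0)-b;\ \zeta\le s].\tag{4.3}$$
Put $\Phi=U-b+\varepsilon\chi_+$, extended smoothly to $z\ge-1$ by the formulas valid for $z>0$, and cut off beyond. Put $W_1=W\log^2N$. Call an error *local* if it is $\tilde O(\delta^{5/4})$ for $y\le W_1$ and negligible for $y>W_1$.

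The following three terms are local errors. Each is negligible for $y>W_1$, because $S$ would have to travel a distance $W_1/2$ by time $W^2$.

- *The last term of (4.3), with $u$ in place of $\tilde u$.* With $d=x-x_0\ge w_1/4$, the density of $\zeta$ is $(d/t)\pi_t(d)\le C/d^2$. By (4.1) and Cauchy–Schwarz, the term is $\tilde O(\delta^{3/2}W/w_1)=\tilde O(\delta^{5/4})$.
- *The cost of replacing $u_0-b$ by $\Phi(\cdot/N)$ on $(x_0,w_1]$.* By reflection, the killed kernel there is at most $Cw_1/W^2$. By (G2), the cost is $O(\delta^{11/8})$.
- *The term $E_x[\Phi(S_s/N);\zeta\le s]$.* By the Markov property at $\zeta$ and Taylor's formula, it is $\tilde O(x_0/N+\delta^2)=\tilde O(\delta^2)$.

Let $\hat\Theta(y)=\omega(2-e^{-y/W_1})$ for $y\in\mathbb Z$. It is positive except where $S$ goes with negligible probability. Using (G1) in (4.3), we obtain
$$u_s(x)-b\le E_x\Phi(S_s/N)+E_x\hat\Theta(S_s)+\text{local errors}+\tilde O(N^{-1/10}).$$
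We have $E_0e^{-S_s/W_1}\ge1+s/W_1^2$ and $|X_s|/W_1\lesssim\delta$. Hence
$$E_x\hat\Theta(S_s)\le\Theta(y)-c\,\omega(\log N)^{-4}e^{-y/W_1}.$$
Because $\omega=\delta^{9/8}$, this gain absorbs the local errors.

Set $z=y/N$ and $h=s/N^2\in[\delta^2/2,\delta^2]$. By part 1, $X_s/N=h(k+\beta)$ with $|\beta|\le\varepsilon$. Taylor's formula gives
$$E_x\Phi(S_s/N)=\Phi(z)+h(k+\beta)\Phi'(z)+h\Phi''(z)+\tilde O(\delta^4).$$
Let $\varepsilon'$ and $\Theta'$ be the parameters at scale $N'=N\sqrt{1+h}$. Then $\Theta'=\Theta+\tilde O(\delta^2\omega)$, and
$$U(y/N')-b+\varepsilon'\chi(y/N')=\Phi(z)-\frac{hz}2\Phi'(z)-\frac{h\kappa\varepsilon}2\chi_+(z)+\tilde O(\delta^4).$$
Subtract these expressions and use $\mathcal L_kU=0$. The amount by which $u_s(x)$ exceeds the required upper bound is at most
$$h\varepsilon\Big[\mathcal L_k\chi_++\frac\kappa2\chi_++|U'|\Big](z)+\tilde O\big(\delta^2\varepsilon^2+\delta^2\omega+\delta^4+N^{-1/10}\big).$$
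By (3.3), this is at most $-c\,\delta^2\varepsilon/\log N$.

If $\ell$ triples, each new box average is the mean of three old ones. The extra error is $O(\ell/W)$, which this margin absorbs. ∎

### 4.1 Proof of Proposition 4.1

We first prove the estimate in equilibrium, with failure probability $e^{-E}$. The price in (2.1) is too high to transfer it directly. We therefore show that the process quickly leaves the small set of configurations from which the estimate fails.

*Step 1: equilibrium.* Let $A$ be the event that $|X|$ reaches $w$ by time $W^2$, or that one of the two integrals exceeds $C_1r^2E$ before this happens. It is $(W,W^2)$-local. We claim that, for a suitable $C_1$,
$$\mathbb P^*(A)\le e^{-E}.\tag{4.4}$$

Lemma 2.3 and Cauchy–Schwarz give
$$\nu_*(V_rg^2)\le Cr^2\mathcal D(g)+Cr/\ell+C\ell.$$
For our two values of $r$, we have $W^2(1/(r\ell)+\ell/r^2)=o(E)$. So (2.4), applied to $cr^{-2}V_r$, bounds the integrals as required.

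For the displacement, let $\phi=\phi_0(\cdot/W)$, where $\phi_0$ is smooth, supported in $[-1,1]$, and equal to $1$ on $[-\frac12,\frac12]$. Put $\bar\eta_t=\eta_t-u_*(\cdot-X_t)$. Until $|X|$ reaches $w$, the function $\phi$ is constant near the tracer, so
$$(b-a)X_t=\langle\phi,\bar\eta_t-\bar\eta_0\rangle-\int_0^t\langle\Delta\phi,\bar\eta_r\rangle\,dr-M_t.$$
The martingale $M$ has jumps $O(1/W)$ and predictable variation $O(W)$ up to time $W^2$. Thus $\sup|M|\ge cw$ has probability at most $2e^{-cw^2/W}$.

For each $|j|\le w$, Hoeffding's inequality gives the same bound for the $\nu_*$-measure of the sets
$$\{|\langle\phi(j+\cdot),\xi-u_*\rangle|\ge cw\},\qquad\{|\langle\Delta\phi(j+\cdot),\xi-u_*\rangle|\ge cw/W^2\}.$$
These sets depend on $O(W)$ coordinates. Once entered, they remain occupied for time $1/W$ with probability bounded below. By stationarity, the probability of visiting one of them by time $W^2$ is at most $CW^3$ times its measure. Since $w^2/W=E\log^2N$, (4.4) follows.

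*Step 2: the exceptional set.* Let $\Lambda=[-W\log N,W\log N]$ and
$$\mathcal B=\{\xi:\ \mathbb P^*(A\mid\xi_0=\xi\text{ on }\Lambda)>e^{-E/2}\}.$$
By Markov's inequality, $\nu_*(\mathcal B)\le e^{-E/2}$. By Lemma 2.1, $\mathbb P_\xi(A)$ is negligible, uniformly over $\xi\notin\mathcal B$.

Put
$$\mathcal C=\{V_{W\log N}\le\delta^2W\log^{7/2}N\},\qquad t_0=N^{7/10}.$$
We claim that, from an $N$-good configuration, w.h.p. $\xi_t\in\mathcal C$ for all $t\le t_0$.

Indeed, (G1) and (G2) give $V_{2W\log N}\le C\delta^2W\log^3N$ at time $0$. Up to time $t_0$ the tracer w.h.p. moves at most $Ct_0$. So, for $|x|\ge N^{4/5}$, Lemma 2.2 gives
$$u_t(x)-u_*(x)=P_t(u_0-u_*)(x)+\tilde O(N^{-1/10}).$$
Jensen's inequality bounds the sum of squares over these sites. The remaining sites contribute $O(N^{4/5})=o(\delta^2W)$. This proves the claim.

*Step 3: leaving the exceptional set.* Let $\|g\|=1$, with $g$ supported in $\mathcal B\cap\mathcal C$. Let $\mathcal H$ be the relative entropy of the $\Lambda$-marginal of $g^2\nu_*$ with respect to that of $\nu_*$. The support condition gives $\mathcal H\ge E/2$.

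For an upper bound, divide each side of $\Lambda$ into blocks of length $\ell$ and at most two shorter blocks. We use the logarithmic Sobolev inequality for exclusion on a segment of $n$ sites with a fixed number of particles [10]. Under the uniform measure,
$$\operatorname{Ent}(f^2)\le Cn^3\sum_yE(f\circ T_y-f)^2.$$
(The optimal order is $n^2$.) By tensorization and convexity of the Dirichlet form, the entropy conditional on the block counts is at most $C\ell^3\mathcal D(g)$.

The relative entropy of the counts is at most the $g^2\nu_*$-mean of $-\log\nu_*(\text{counts})$. A full block centred at $y$ contributes at most $C\ell(u(y)-u_*(y))^2+\log(\ell+1)$ to this quantity. Averaging over the $\ell$ translates of the partition gives
$$\mathcal H\le C\ell^3\mathcal D(g)+C\sup_{\mathcal C}V_{W\log N}+C|\Lambda|\frac{\log\ell}{\ell}+C\ell\le C\ell^3\mathcal D(g)+\frac E4.$$
Hence $\mathcal D(g)\ge cE/\ell^3$. By (2.4),
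$$\mathbb P^*\big(\xi_t\in\mathcal B\cap\mathcal C\text{ for all }t\le t_0\big)\le e^{-ct_0E/\ell^3}\le e^{-cWN^{0.08}}.$$
After intersection with $\{\sup_{t\le t_0}|X_t|<W\}$, this event is $(2W\log N,t_0)$-local. The price in (2.1) is $e^{CW\log N}$, which the last bound can pay. Together with Step 2, this shows that w.h.p. $\xi_t\notin\mathcal B$ at some time $t\le t_0$.

Apply the strong Markov property at the first such time. From then on, $A$ has negligible probability. Before that time, the tracer w.h.p. moves at most $Ct_0=o(w)$, and the integral of $V_r$ is at most $Crt_0=o(r^2E)$. ∎

## 5 Repeated trials: proof of Theorem 1.1

A tracer with linear displacement would get infinitely many chances to be trapped.

**Proposition 5.1.** *$\mathbb P^\rho$-almost surely on $\{\limsup|X_t|/t>0\}$, there is an integer $K$ such that $\xi_n$ is $K$-flat for infinitely many integers $n$.*

*Proof of Theorem 1.1.* Let $\mathcal T=\{X_t/\sqrt t\to2k\}$, and let $(\mathcal F_t)$ be the natural filtration. By Theorem 1.2, $\mathbb P^\rho(\mathcal T\mid\mathcal F_n)\ge c(K)$ whenever $\xi_n$ is $K$-flat.

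By Lévy's zero–one law and Proposition 5.1, $\mathcal T$ holds almost surely on $\{\limsup|X_t|/t>0\}$. These two events are disjoint, so the latter has probability zero. ∎

*Proof of Proposition 5.1.* Extend the environment to negative times as a stationary exclusion process with no blocked edge. For $t<0$ set $X_t=0$ and $J_t=0$.

Fix a large constant $C_0$. For an integer $n$ and a dyadic $\lambda\ge1$, call $(n,\lambda)$ *regular* if the following hold.

1. During $[n-2\lambda,n]$ the tracer jumps at most $C_0\lambda$ times, and at most $\sqrt\lambda$ times in each unit interval between integers.
2. For $|x-X_{n-2\lambda}|\le2C_0\lambda$, the noise in (2.2) over $[n-2\lambda,n-\lambda]$, with $f=\pi_\lambda(x-\cdot)$, is at most $\lambda^{-1/5}$ in absolute value.
3. For every interval $I$ of at most $\lambda$ sites within distance $3C_0\lambda$ of $X_{n-2\lambda}$, the noise over $[n-\lambda,n]$, with $f=\mathbf 1_I$, is at most $\lambda^{3/5}$ in absolute value.

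Regularity is $\mathcal F_n$-measurable. By Lemma 2.2, its conditional failure probability given $\mathcal F_{n-2\lambda}$ is at most $\theta_\lambda=Ce^{-\lambda^c}$.

The conditionally centred indicators are orthogonal at time distance $2\lambda$ or more. By Chebyshev's inequality, the probability that more than $M(\theta_\lambda+\theta_\lambda^{1/4})$ of the times $n\le M$ are irregular at scale $\lambda$ is at most $C\lambda\theta_\lambda^{1/2}/M$. This is summable over dyadic $M$ and $\lambda$. By Borel–Cantelli, almost surely,
$$\lim_{\lambda_0\to\infty}\ \sup_M\ \frac1M\#\{1\le n\le M:\ (n,\lambda)\text{ is irregular for some }\lambda\ge\lambda_0\}=0.\tag{5.1}$$

Suppose that $X_M\ge2\epsilon M$ for some $\epsilon>0$ and infinitely many integers $M$. The leftward case is identical. Call $n$ a *record* if
$$X_n-X_j\ge\epsilon(n-j)\qquad\text{for all integers }0\le j\le n.$$
The running maximum of $X_n-\epsilon n$ increases only at records, and by at most the number of jumps in $(n-1,n]$. Almost surely, the squares of these numbers sum to $O(M)$ over $n\le M$. By Cauchy–Schwarz, there are at least $c\epsilon^2M$ records up to each large such $M$. This is a variant of Pliss's lemma.

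By (5.1), there is $\lambda_0$ such that infinitely many records $n$ are regular at all scales $\lambda\ge\lambda_0$. Fix one of them. Let $r$ be large in terms of $\epsilon$ and $\lambda_0$, and let $|x-X_n|\le r$.

For dyadic $\lambda\ge r^{6/5}$, the tracer is at distance at least $\epsilon\lambda/2$ from $x$ at all nonnegative times in $[n-2\lambda,n-\lambda]$. The corresponding source term is exponentially small in $\lambda$, so
$$|P_\lambda\eta_{n-\lambda}(x)-P_{2\lambda}\eta_{n-2\lambda}(x)|\le2\lambda^{-1/5}.$$
Also $P_\lambda\eta_{n-\lambda}(x)\to\rho$ almost surely along dyadic $\lambda$, since for $\lambda>n$ its variance is $O(\lambda^{-1/2})$. Telescoping gives $|P_\lambda\eta_{n-\lambda}(x)-\rho|\le C\lambda^{-1/5}$.

Choose $\lambda\in[r^{6/5},2r^{6/5})$, and let $I$ be an interval of $r$ sites adjacent to the tracer. Apply (2.2) to $\mathbf 1_I$ over $[n-\lambda,n]$. The source term is $O(\sqrt\lambda)$, so
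$$\Big|\sum_{x\in I}(\eta_n(x)-\rho)\Big|\le C\big(r\lambda^{-1/5}+\lambda^{3/5}\big)\le Cr^{19/25}.$$
Smaller values of $r$ are covered by the trivial bound $r$. Thus $\xi_n$ is $K$-flat, with $K$ depending only on $\epsilon$ and $\lambda_0$. ∎

## 6 Escape: proof of Theorem 1.3

Reflecting space and exchanging particles with holes maps the case $\rho>b$ to the case $\rho<a$. So assume $\rho<a$, and fix $K$. We show that the event
$$\mathcal E=\Big\{\sup_{t\le N^2}|X_t|\le KN\Big\}$$
has negligible probability. Borel–Cantelli then proves the theorem.

Choose a power of two $M$ with $a-2/M>\rho+1/M$. For dyadic $L\in[N^{0.6},N^{0.9}]$, divide $(-L,L]$ into $2M$ equal intervals. Let $Q_L$ be the sum of the squared averages of $\xi-u_*$ over these intervals.

Lemma 2.3 and the discrete Hardy inequality give
$$\sum_L\frac{\nu_*(Q_Lg^2)}L\le C\sum_L\frac1L\Big(\sum_{|y|\le L}d_y\Big)^2+CN^{-1.2}\le C\mathcal D(g)+CN^{-1.2}.$$
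By (2.4) and the second claim of Lemma 2.3, the inequalities
$$\sum_L\frac1L\int_0^{N^2}Q_L(\xi_t)\,dt\le N(\log N)^{0.7},\qquad\int_0^{N^2}J_t\,dt\ge\frac{b-a}2N^2\tag{6.1}$$
fail with $\mathbb P^*$-probability at most $e^{-cN(\log N)^{0.7}}$. Apply (2.1) with $R=2KN$ and $R'=N(\log N)^{0.6}$. It follows that under $\mathbb P^\rho$, (6.1) holds w.h.p. on $\mathcal E$.

There are at least $c\log N$ values of $L$. Hence one of them satisfies
$$\frac1L\int_0^{N^2}Q_L(\xi_t)\,dt\le CN(\log N)^{-0.3}.\tag{6.2}$$

For this $L$, put $I_x=[x,x+L-1]$, and let $H$ solve
$$\partial_tH_t(x)=\Delta H_t(x)+L^{-1}J_t\mathbf 1_{\{X_t\in I_x\}},\qquad H_0=0.$$
For $f=L^{-1}\mathbf 1_{I_x}$, the source term in (2.2) equals $H_t(x-1)-H_t(x)$. By (2.3) and Hoeffding's inequality for $\eta_0$, w.h.p.
$$\frac1L\sum_{y\in I_x}\eta_t(y)=\rho+H_t(x-1)-H_t(x)+o(1),$$
uniformly over $t\le N^2$, $|x|\le2KN$ and the possible values of $L$.

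The supremum of $H_t$ grows at rate at most $1/L$. It can grow only when $X_t\in I_x$ for a maximizer $x$. At such a point the last display shows that $I_x$ has density at most $\rho+o(1)$.

On the other hand, if $Q_L(\xi_t)\le M^{-2}$, every interval $I_x$ containing $X_t$ has density at least $a-2/M$. So the supremum grows only when $Q_L(\xi_t)>M^{-2}$. By (6.2),
$$\sup_xH_{N^2}(x)\le CN(\log N)^{-0.3}.\tag{6.3}$$

However, (6.1) gives $\sum_xH_{N^2}(x)\ge(b-a)N^2/2$. On $\mathcal E$, the heat kernel tail gives
$$\sum_{|x|>AN}|H_{N^2}(x)|\le\frac{b-a}4N^2$$
for a constant $A=A(K)$. Thus $\sup_xH_{N^2}(x)\ge cN/A$, which contradicts (6.3) for large $N$. Hence $\mathcal E$ has negligible probability. ∎
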